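# On Policy Evaluation With Endogenous Shares and Endogenous Shocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study shift-share designs in which every share and every shock may be correlated with unobserved determinants of the outcome. We show that in long panels exogeneity can be replaced by overlap: no share or shock is perfectly predictable from the potential outcomes and the other shares and shocks. Responses may be nonlinear and may differ across all units and periods, and no factor structure or stationarity is needed. With $n$ units, $T$ periods, $S\ge3$ industries and curvature at most $\Lambda$, a new estimator recovers the average marginal effect at the rate $\sqrt{S/n}+\sqrt{S/T}+\Lambda/\sqrt S$. This rate is minimax optimal, and for $S\le2$ no estimator is uniformly consistent. For general designs with finitely many exposures and shocks, overlap permits consistent estimation of exactly the effects that are identified under parallel trends.

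## 1 Introduction

Industry shocks are a standard source of variation in regional economics. In Bartik (1991), national industry growth rates are combined with local industry shares to instrument for local labor demand. Two arguments justify this construction. Either the shares are exogenous (Goldsmith-Pinkham et al., 2020), or the shocks are (Adão et al., 2019; Borusyak et al., 2022). Both are demanding and can be rejected by the data (de Chaisemartin and Lei, 2021; Hahn et al., 2024). We ask what can be learned when both fail.

Arkhangelsky and Korovkin (2019), henceforth AK, answer this question for a single aggregate shock. They learn unit weights that remove an unobserved aggregate confounder. Their theorems assume a linear model, a constant effect and one confounder with stable loadings. They point out that their construction breaks down when effects vary over time. In their Section 4.3 they also write down a model with many confounded industry shocks, and leave open how to combine variation over industries with variation over time.

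We address these problems together. Formally, we observe outcomes $Y_{it}$, share vectors $D_i$ and shock vectors $Z_t$, related by
$$
Y_{it}=\phi_i+\mu_t+f_{it}(X_{it}),\qquad X_{it}:=D_i^\top Z_t/\sqrt S .\tag{1.1}
$$
Each unit-period pair has its own unknown response function $f_{it}$, which absorbs the confounders. Our identifying assumption is that each share and each shock retains some variance after conditioning on these functions and on the other shares and shocks. The researcher does not know which part of the variation this is.

Our first contribution is an estimator that is valid under this assumption, together with a matching lower bound. The minimax error for the average marginal effect is of order
$$
\min\{1,r\},\qquad r:=\sqrt{\frac Sn}+\sqrt{\frac ST}+\frac{\Lambda}{\sqrt S},\tag{1.2}
$$
when $S\ge3$, and of order one when $S\le2$. The two sources of variation thus play different roles. A large panel removes confounding. Three industries accommodate arbitrary heterogeneity in slopes, and many industries accommodate nonlinearity. Industries cannot substitute for periods, because each industry brings its own confounders.

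Our second contribution determines how far this logic extends. For any design with finitely many exposures and shocks, a linear causal estimand can be estimated consistently under overlap if and only if it is identified under parallel trends. When it can, the rate is $n^{-1/2}+T^{-1/2}$.

Several papers relax exogeneity by imposing structure on the confounding. Gulek and Vives-i-Bastida (2024) use a factor model and a period before the instrument becomes active. Gao and Xu (2026) allow both shares and shocks to be endogenous in a cross-section. They assume a constant effect, an approximately low-rank systematic part of the share matrix, and shock means aligned with its leading singular vectors. Athey and Imbens (2025) study a binary treatment with nonparametric latent confounders, which they assume to be finite-dimensional and stationary and to enter smoothly. We need none of these restrictions, and our main result uses neither untreated units nor untreated periods.

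Our methods have several sources. Learning weights that eliminate confounding comes from AK and from synthetic difference in differences (Arkhangelsky et al., 2021). Viewing such weights as online learning is due to Chen (2023). The new ingredients are a unit-level constraint that fixes the estimand while the weights are learned, and a rigidity inequality for random vector fields whose constant does not depend on $S$.

Section 2 presents the estimator, and Section 3 states the model and the main results. Section 4 treats endogenous treatments and general designs. Section 5 concludes. All proofs are in the Appendix.

We write $|\cdot|$ for the Euclidean norm, $\|\xi\|_p:=(\mathbb E|\xi|^p)^{1/p}$, $\mathbb V$ for the variance, and $\mathbb P_n$ for the average over units. The matrix $\Pi_z:=I-zz^\top/|z|^2$ projects out $z$, with $\Pi_0:=I$.

## 2 Shift-Share Estimation

### 2.1 Conventional Analysis

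Ignore fixed effects for a moment. The conventional reduced form in period $t$ is $Z_t^\top m_t/\sqrt S$, where $m_t=\mathbb P_nD_iY_{it}$ has one entry for each industry. Suppose that responses are linear and that shares are randomly assigned, centered and isotropic. Then $m_t$ is approximately proportional to $Z_t$, so all industries give the same estimate. This is the overidentifying restriction of Goldsmith-Pinkham et al. (2020). Confounding generally destroys it.

### 2.2 New Estimator

We replace the shares $D_i$ with *synthetic shares* $\Omega_i\in\mathbb R^S$, chosen to restore this proportionality. Fix a measurable weight function $h$ with $|h|\le1$. The default is $h\equiv1$. Let $\omega=(\Omega_1,\dots,\Omega_n,b)$, where $b\in\mathbb R^S$ is an intercept, and let $\|\omega\|^2:=\mathbb P_n|\Omega_i|^2+|b|^2$. The feasible set is
$$
\mathcal C:=\{\omega:\ \Omega_i^\top D_i=h(D_i)|D_i|^2\ \text{ for every } i\}.\tag{2.1}
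$$
Define $m_t(\omega):=\mathbb P_n\Omega_iY_{it}-b$, $L_t^2:=1+\mathbb P_nY_{it}^2$, and the loss
$$
g_t(\omega)^2:=\frac{|\Pi_{Z_t}m_t(\omega)|^2}{L_t^2}+|\mathbb P_n\Omega_i|^2+\frac{\Lambda^2}{S^2}\|\omega\|^2 .\tag{2.2}
$$
The first term measures the failure of proportionality, the second removes time effects, and the third is a ridge penalty.

**Algorithm 1.** Let $\omega_1$ have $\Omega_i=h(D_i)D_i$ and $b=0$. For $t=1,\dots,T$:

1. Report $\hat\delta_t:=Z_t^\top m_t(\omega_t)/\sqrt S$.
2. Set $\omega_{t+1}:=\arg\min_{\omega\in\mathcal C}\{\|\omega-\omega_t\|^2+g_t(\omega)^2\}$.

The overall estimate is $\hat\delta:=T^{-1}\sum_t\hat\delta_t$.

The algorithm starts from the conventional instrument, and each update is a least-squares problem with linear constraints. Its only tuning input is the curvature bound $\Lambda$, which is zero in a linear model.

### 2.3 Discussion

**Intuition.** Let $f_{it}(x)=\alpha_{it}+\delta_{it}x$ and drop the fixed effects. Then $m_t(\omega_t)=a_t+B_tZ_t$, where $a_t$ is the omitted-variable bias and $B_t=\mathbb P_n\delta_{it}\Omega_iD_i^\top/\sqrt S$. Given $a_t$ and $B_t$, the shock $Z_t$ can still move in every coordinate. For $S\ge3$, the vector $a_t+B_tZ_t$ can keep pointing along $Z_t$ only if $a_t\approx0$ and $B_t$ is close to a multiple of the identity. That multiple is determined by the trace of $B_t$. By (2.1), the trace is the same weighted average of the $\delta_{it}$ for every feasible $\omega$. A small observable loss therefore implies a small bias for a fixed estimand.

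**Limitations.** Overlap is a substantive assumption. It rules out confounders whose loadings reveal a unit's shares exactly, and for the same reason it limits unmodeled dynamic effects. The method needs $S$ to be small relative to $n$ and $T$, so it does not suit studies with hundreds of industries and two periods. Theorem 2 shows that no method does under our assumptions. Unlike AK, we obtain no normal limit, because in the worst case the effect is identified only up to the order of the estimation error. We do not optimize constants.

## 3 Theoretical Analysis

### 3.1 Causal Model

**Setup.** All quantities may be random. Fix constants $M>0$, $K>1$ and $\Lambda\in[0,1]$.

**Assumption 3.1 (Potential outcomes).** *Equation (1.1) holds with $D_i,Z_t\in[-1,1]^S$. Each $f_{it}$ is twice continuously differentiable with $|f_{it}''|\le\Lambda$. The variables $\phi_i$, $\mu_t$, $f_{it}(X_{it})$ and $f'_{it}(X_{it})$ have $L^4$ norm at most $M$.*

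The scaling in (1.1) keeps $X_{it}$ of order one when shocks are centered and weakly correlated across industries. The estimands are the average marginal effects
$$
\delta_t:=\mathbb P_n\lambda_{it}f'_{it}(X_{it}),\qquad \bar\delta:=\frac1T\sum_t\delta_t,\qquad \lambda_{it}:=h(D_i)\frac{|D_i|^2|Z_t|^2}{S^2}.
$$
The weights $\lambda_{it}$ are observed, and they are nonnegative if $h\ge0$. If $|D_i|^2/S$ and $|Z_t|^2/S$ are bounded away from zero, choosing $h(d)\propto S/|d|^2$ and rescaling each period gives the unweighted average.

We say that a random vector $V\in[-1,1]^S$ has *overlap given* a $\sigma$-field $\mathcal A$ if
$$
\big\|\,1/\mathbb V[V_s\mid\mathcal A,V_{-s}]\,\big\|_{16}\le K\quad\text{for every } s,\tag{3.1}
$$
where $V_{-s}$ omits coordinate $s$. This holds, in particular, if the conditional variances are at least $1/K$.

Let $\mathcal G_i$ be generated by all response functions, all shocks, and $D_1,\dots,D_{i-1}$. Let $\mathcal F_t$ be generated by all shares, all unit effects, the response functions of periods up to and including $t$, and $(Z_l,\mu_l)_{l<t}$.

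**Assumption 3.2 (Overlap).** *Each $D_i$ has overlap given $\mathcal G_i$, and each $Z_t$ has overlap given $\mathcal F_t$.*

**Discussion.** By the law of total variance and Jensen's inequality, overlap given a larger $\sigma$-field implies overlap given a smaller one. This makes the assumption easy to check.

For example, let $U$ be an arbitrary latent object that determines all $f_{it}$, and let
$$
D_{is}=A_{is}(U)+\xi_{is},\qquad Z_{ts}=B_{ts}(U,Z_1,\dots,Z_{t-1})+\nu_{ts}
$$
take values in $[-1,1]$. Suppose the $\xi_{is}$ and $\nu_{ts}$ are independent of each other and of $U$, with variances at least $1/K$. Then Assumption 3.2 holds for any unknown functions $A_{is}$ and $B_{ts}$. The unit effects may depend on $U$ and the shares. The time effects may also depend on current and past shocks, which allows common general-equilibrium responses.

This example is the multi-industry analog of the residual variation in exposures and shocks that AK assume. It covers their confounding term $\sum_s\theta_{is}H_{ts}$, with any number of confounders and with loadings that may change in every period. Relative to their Section 4.3, we restrict the first-stage coefficients $\pi_{its}$ to be common across industries. Without a restriction of this kind, nonzero shares could be absorbed into the coefficients.

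If shares sum to one, we drop one industry, measure the other shocks relative to its shock, and absorb the dropped shock into $f_{it}$. Then $S$ counts the remaining industries.

### 3.2 Statistical Properties

Our first result is a finite-sample guarantee for the whole path of effects. Recall $r$ from (1.2).

**Theorem 1 (Rate of convergence).** *Suppose Assumptions 3.1 and 3.2 hold and $S\ge3$. There is a constant $C$, depending only on $K$ and $M$, such that for all $n$ and $T$*
$$
\mathbb E|\hat\delta-\bar\delta|\ \le\ \frac1T\sum_{t\le T}\mathbb E|\hat\delta_t-\delta_t|\ \le\ Cr .
$$

None of the three terms in $r$ can be improved, and the condition $S\ge3$ cannot be dropped. Take $h\equiv1$ and let $\mathcal R:=\inf_{\tilde\delta}\sup\mathbb E|\tilde\delta-\bar\delta|$. The infimum is over all estimators based on $(Y,D,Z)$, and the supremum is over all laws satisfying Assumptions 3.1 and 3.2.

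**Theorem 2 (Optimality).** *There are constants $c,C>0$, depending only on $K$ and $M$, such that for all $n$, $T$ and $\Lambda\in[0,1]$*
$$
c\min\{1,r\}\le\mathcal R\le C\min\{1,r\}\quad\text{if } S\ge3,\qquad\qquad c\le \mathcal R\le C\quad\text{if } S\le2 .
$$

With linear responses, uniformly consistent estimation is therefore possible exactly when $S\ge3$ and $S=o(\min\{n,T\})$. With fixed $\Lambda>0$, one also needs $S\to\infty$.

Each lower bound compares two models that generate the same data. The terms $\sqrt{S/n}$ and $\sqrt{S/T}$ arise even when the effect is constant. The curvature term and the failure at $S=2$ use discrete shares and shocks, which Assumption 3.2 permits.

## 4 Extensions

### 4.1 Endogenous Treatments

Let $W_{it}(x)$ be the potential treatment at instrument value $x$, and let $Y_{it}(w)$ be the potential outcome at treatment $w$, both differentiable. Let $\pi_{it}$ and $\tau_{it}$ be their derivatives at the realized values. Suppose that the two reduced forms, $W_{it}(\cdot)$ and $Y_{it}(W_{it}(\cdot))$, satisfy Assumptions 3.1 and 3.2.

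Applying Algorithm 1 to the treatment and to the outcome gives $\hat\pi$ and $\hat\delta$, with estimands $\bar\pi$ and $\bar\delta$. By the chain rule,
$$
\bar\tau:=\frac{\bar\delta}{\bar\pi}=\frac{\sum_{i,t}\lambda_{it}\pi_{it}\tau_{it}}{\sum_{i,t}\lambda_{it}\pi_{it}} .
$$
If $h\ge0$ and $\pi_{it}\ge0$, this is a convex average of causal responses, as in Imbens and Angrist (1994) and Angrist et al. (2000). Overlap takes the place of their independence assumption.

**Corollary 1 (Instrumental variables).** *Let $S\ge3$, let $\bar\pi\ne0$ almost surely, and let $C$ be the constant in Theorem 1. The set*
$$
\{\tau:\ |\hat\delta-\tau\hat\pi|\le 2Cr(1+|\tau|)/\alpha\}
$$
*contains $\bar\tau$ with probability at least $1-\alpha$. If $|\bar\pi|$ is bounded away from zero and $r\to0$, then $\hat\delta/\hat\pi-\bar\tau=O_p(r)$.*

The confidence set is conservative and requires bounds on $K$ and $M$. It does not require a strong first stage.

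### 4.2 General Exposure Designs

Now let $D_i$ and $Z_t$ take values in arbitrary finite sets $\mathcal D$ and $\mathcal Z$. For known functions $x,\ell:\mathcal D\times\mathcal Z\to\mathbb R^k$, consider the model and estimand
$$
Y_{it}=x(D_i,Z_t)^\top\beta_{it},\qquad \theta:=\frac1T\sum_t\mathbb P_n\,\ell(D_i,Z_t)^\top\beta_{it}.
$$
The vector $\beta_{it}$ may list all potential outcomes, so no functional form is implied.

Parallel trends is the assumption that $\mathbb E[\beta_{it}\mid D_i,Z_t]=u(D_i)+v(Z_t)$. Under it, mean outcomes in the cells $(d,z)$ determine the average effect, for all frequencies of exposures and shocks, exactly when the following holds:

**(PT)** *If $x(d,z)^\top(u(d)+v(z))=0$ for all $(d,z)$, then $\ell(d,z)^\top(u(d)+v(z))=0$ for all $(d,z)$.*

This is a rank condition on the design alone. We do not assume that trends are parallel. Define $\mathcal G_i$ and $\mathcal F_t$ as before, with $\beta_{it}$ in place of $f_{it}$ and no separate fixed effects. Let $p_i(d):=\Pr[D_i=d\mid\mathcal G_i]$ and $q_t(z):=\Pr[Z_t=z\mid\mathcal F_t]$. Fix $K>\max\{|\mathcal D|,|\mathcal Z|\}$.

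**Assumption 4.1 (Overlap in finite designs).** *For all $i,t,d,z$, we have $\|\beta_{it}\|_4\le M$, $\|1/p_i(d)\|_{16}\le K$ and $\|1/q_t(z)\|_{16}\le K$.*

**Theorem 3 (Overlap and parallel trends).** *Let $\mathcal R_\theta$ be the minimax mean absolute error for $\theta$ under Assumption 4.1. The following hold with constants $c,C>0$ that do not depend on $n$ or $T$.*

*(a) If (PT) holds, then $\mathcal R_\theta\le C(n^{-1/2}+T^{-1/2})$.*

*(b) If (PT) fails, then $\mathcal R_\theta\ge c$.*

*(c) If $\ell(d,z)$ is not a multiple of $x(d,z)$ in some cell, then $\mathcal R_\theta\ge c(n^{-1/2}+T^{-1/2})$. Otherwise $\theta$ is observed.*

For a first example, take a single aggregate instrument with heterogeneous effects: $x=(1,dz)$ and $\ell=(0,d^2z^2)$, with at least two real values of each of $d$ and $z$. Then (PT) holds if and only if $0\in\mathcal D$ and $0\in\mathcal Z$. If both zeros are present, the cells with $dz=0$ force the first coordinate of $u(d)+v(z)$ to vanish everywhere, and (PT) follows. If $0\notin\mathcal D$, then $u(d)=(0,1/d)$ and $v(z)=(-z,0)$ violate (PT), and the case $0\notin\mathcal Z$ is symmetric. This obstruction is the one in Sun and Shapiro (2022). So with one shock and unrestricted heterogeneity, both unexposed units and periods without a shock are needed.

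For a second example, let the treatment be any known function $W(d,z)$ and leave the potential outcomes unrestricted. Form the bipartite graph that links $d$ and $z$ when $W(d,z)=w$. For the potential outcome at treatment $w$ in cell $(d_0,z_0)$, condition (PT) says that $d_0$ and $z_0$ are connected. The connected-set condition for additive fixed effects (Abowd et al., 2002) thus remains the right one without additivity.

## 5 Conclusion

In a long panel, a shift-share design can recover causal effects when neither the shares nor the shocks are exogenous. It is enough that neither is perfectly predictable. Synthetic shares exploit this residual variation without observing it. They attain the optimal rate in the numbers of units, periods and industries, with nonlinear and time-varying responses. In finite designs, overlap reaches exactly the estimands that parallel trends identifies.

## Appendix: Proofs

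Part I proves the results in the main text, taking Lemmas A.3 and A.4 as given. Parts II and III prove these two lemmas. Unless stated otherwise, $C$ denotes a constant that depends only on $K$ and $M$ and may change from line to line.

### A.1 Part I

#### Technical Lemmas

The first lemma is a standard regret bound (compare Cesa-Bianchi et al., 1996; Kulis and Bartlett, 2010).

**Lemma A.1.** *Let $\mathcal C$ be an affine subset of a Euclidean space, and let $g_t\le2\|\cdot\|$ be seminorms. If $\omega_t$ follows step 2 of Algorithm 1, then for every $\omega\in\mathcal C$*
$$
\sum_{t\le T}g_t(\omega_t)^2\le5\Big(\|\omega-\omega_1\|^2+\sum_{t\le T}g_t(\omega)^2\Big).
$$

*Proof.* Let $F_t$ be the objective in step 2. By strong convexity, $F_t(\omega_{t+1})\le F_t(\omega)-\|\omega-\omega_{t+1}\|^2$. Also
$$
g_t(\omega_t)\le g_t(\omega_{t+1})+2\|\omega_{t+1}-\omega_t\|\le\sqrt{5F_t(\omega_{t+1})}.
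$$
Hence $g_t(\omega_t)^2/5\le g_t(\omega)^2+\|\omega-\omega_t\|^2-\|\omega-\omega_{t+1}\|^2$. Sum over $t$. ∎

The second lemma is a version of the Gaussian mechanism of differential privacy (Dwork and Roth, 2014).

**Lemma A.2.** *Let $V$, $U$ and $\varepsilon\sim\mathcal N(0,I)$ be independent, where $V$ takes finitely many values with probabilities $p(v)>0$. Let $\mathcal A=\sigma(U,\psi(V,U)+\varepsilon)$ and $\Delta=\max_{v,v'}|\psi(v,U)-\psi(v',U)|$. Put $\Gamma:=(\mathbb Ee^{136\Delta^2})^{1/16}$. Then $\|1/\Pr[V=v\mid\mathcal A]\|_{16}\le\Gamma/p(v)$. If $V\in\{-1,1\}$, then also $\|1/\mathbb V[V\mid\mathcal A]\|_{16}\le\Gamma/\mathbb V[V]$.*

*Proof.* By Bayes' rule, $p(v)/\Pr[V=v\mid\mathcal A]$ is an average over $v'$ of the Gaussian likelihood ratios of $v'$ to $v$. Given $(U,V)$, each log ratio is normal with mean at most $\Delta^2/2$ and variance at most $\Delta^2$. The sixteenth moment of each ratio is therefore at most $e^{136\Delta^2}$, and Jensen's inequality gives the first claim. A sign with probabilities $p_\pm$ has inverse variance $(1/p_++1/p_-)/4$, which gives the second. ∎

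The next lemma says that a vector field that nearly points along its argument nearly acts as a dilation. It plays the role that Korn's inequality plays in elasticity.

**Lemma A.3 (Rigidity).** *Let $S\ge3$ and let $V$ have overlap given $\mathcal A$. Let $m:[-1,1]^S\to\mathbb R^S$ be an $\mathcal A$-measurable $C^2$ map. Let $R\in\mathbb R^S$ be a random vector with $|\partial_j\partial_km_s|\le R_s$ on the cube for all $s,j,k$. Then, for an absolute constant $C_0$,*
$$
\mathbb E\Big|V^\top m(V)-\frac{|V|^2}{S}\operatorname{div}m(V)\Big|\le C_0K^4\sqrt S\,\Big(\|\Pi_Vm(V)\|_{4/3}+\|R\|_{4/3}\Big).
$$

**Lemma A.4 (Oracle shares).** *Under the conditions of Theorem 1, for each $i$ there is a random vector $\Omega_i^\star$, measurable with respect to $(\mathcal G_i,D_i)$, such that*
$$
\Omega_i^{\star\top}D_i=h(D_i)|D_i|^2,\qquad\|\Omega_i^\star\|_4\le C\sqrt S,\qquad\mathbb E[\Omega_i^\star\mid\mathcal G_i]=0 .
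$$
*Moreover, the vectors $\zeta_{it}:=\Pi_{Z_t}\mathbb E[\Omega_i^\star f_{it}(X_{it})\mid\mathcal G_i]$ satisfy $T^{-1}\sum_t\mathbb E|\zeta_{it}|^2\le C\Lambda^2/S$.*

#### Theorems in the Main Text

**Proof of Theorem 1.**

*Step 1: the loss controls the error.* Write $\omega_t=(\Omega_{1t},\dots,\Omega_{nt},b_t)$. It depends only on the shares and on data before period $t$. Hence the map
$$
m(z):=\mathbb P_n\Omega_{it}\big(\phi_i+f_{it}(D_i^\top z/\sqrt S)\big)-b_t
$$
is $\mathcal F_t$-measurable, and $m_t(\omega_t)=m(Z_t)+\mu_t\mathbb P_n\Omega_{it}$. By (2.1),
$$
\frac{|Z_t|^2}{S}\operatorname{div}m(Z_t)=\frac{|Z_t|^2}{S^{3/2}}\,\mathbb P_n\Omega_{it}^\top D_i\,f'_{it}(X_{it})=\sqrt S\,\delta_t .
$$
The second derivatives of $m_s$ are bounded by $R_s:=(\Lambda/S)\mathbb P_n|(\Omega_{it})_s|$, and $|R|\le(\Lambda/S)\|\omega_t\|\le g_t(\omega_t)$. By (2.2),
$$
|\mathbb P_n\Omega_{it}|\le g_t(\omega_t),\qquad|\Pi_{Z_t}m(Z_t)|\le(L_t+|\mu_t|)\,g_t(\omega_t).
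$$
We have $|Z_t|\le\sqrt S$ and $\|L_t\|_4\le1+3M$. Lemma A.3 with $V=Z_t$ and Hölder's inequality now give
$$
\mathbb E|\hat\delta_t-\delta_t|\le C\,\|(L_t+|\mu_t|)\,g_t(\omega_t)\|_{4/3}\le C\,\|g_t(\omega_t)\|_2 .\tag{A.1}
$$

*Step 2: some feasible point has a small loss.* Let $\omega^\star\in\mathcal C$ consist of the oracle shares and the intercept $b^\star:=\mathbb P_n\Omega_i^\star\phi_i$. Then $\mathbb E\|\omega^\star\|^2\le CS$, and
$$
\Pi_{Z_t}m_t(\omega^\star)=\mathbb P_n\big(\Pi_{Z_t}\Omega_i^\star f_{it}(X_{it})-\zeta_{it}\big)+\mathbb P_n\zeta_{it}+\mu_t\Pi_{Z_t}\mathbb P_n\Omega_i^\star .
$$
The first term is an average of martingale differences in $i$, each with second moment at most $CS$. Its second moment is thus at most $CS/n$. By Lemma A.4, the second moment of the second term, averaged over $t$, is at most $C\Lambda^2/S$.

For the third term we use Burkholder's (1988) inequality. It implies that martingale differences $d_i$ in a Hilbert space satisfy $\|\sum_id_i\|_4^2\le9\sum_i\|d_i\|_4^2$. This gives $\|\mathbb P_n\Omega_i^\star\|_4^2\le CS/n$, which bounds both the third term and the second term of (2.2). The ridge penalty contributes at most $C\Lambda^2/S$. Therefore
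$$
\frac1T\sum_t\mathbb E\,g_t(\omega^\star)^2\le C\Big(\frac Sn+\frac{\Lambda^2}S\Big).
$$

*Step 3: the algorithm does nearly as well.* By Cauchy–Schwarz, $|m_t(\omega)|\le L_t\|\omega\|$. So $g_t$ is a seminorm bounded by $\sqrt3\|\cdot\|$. Apply Lemma A.1 to each realization, with $\omega=\omega^\star$. Since $\|\omega_1\|^2\le S$,
$$
\frac1T\sum_t\mathbb E\,g_t(\omega_t)^2\le C\Big(\frac ST+\frac Sn+\frac{\Lambda^2}S\Big).
$$
Averaging (A.1) over $t$ and using Cauchy–Schwarz completes the proof. ∎

**Proof of Theorem 2.** The upper bounds follow from Theorem 1 and from the estimator zero, whose error is at most $M$.

For the lower bounds we construct pairs of models with the same distribution of the data. If the expectations of their estimands differ by $2c$, every estimator has mean absolute error at least $c$ in one of them. In all constructions shares and shocks are signs, so $\lambda_{it}=1$. Primitive variables are independent, and fixed effects are zero unless stated. Fourth moments are bounded by absolute constants, and multiplying all outcomes by a small constant brings them below the required bound without affecting overlap. The number $\eta>0$ is small and depends only on $K$.

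*Confounding.* Let $D_{is}$ and $Z_{ts}$ be uniform signs, and let $\nu_{ts}$ and $\varepsilon_{it}$ be standard normal. Put $\rho:=\eta\min\{1,\sqrt{S/T}\}$ and $H_t^\pm:=\nu_t\pm\eta Z_t$. Consider the two models
$$
f^\pm_{it}(x):=\alpha^\pm_{it}\mp\rho\eta x,\qquad\alpha^\pm_{it}:=\varepsilon_{it}+\rho\,D_i^\top H_t^\pm/\sqrt S .
$$
Both give $Y_{it}=\varepsilon_{it}+\rho D_i^\top\nu_t/\sqrt S$, and their estimands differ by $2\rho\eta$.

We check overlap in each model after conditioning on its arrays $H^\pm$ and $\alpha^\pm$ and on all other shares and shocks. The only information about $Z_{ts}$ is then $H^\pm_{ts}$, so Lemma A.2 applies with $\Delta=2\eta$. The only information about $D_{is}$ is $(\alpha_{it}^\pm)_{t\le T}$, so it applies with
$$
\Delta^2=\frac{4\rho^2}{S}\sum_t(H^\pm_{ts})^2\le\frac{4\eta^2}T\sum_t(H^\pm_{ts})^2 .
$$
By Jensen's inequality, $\mathbb Ee^{136\Delta^2}\le\mathbb Ee^{544\eta^2(H^\pm_{11})^2}$, which tends to one as $\eta\to0$. Thus Assumption 3.2 holds for small $\eta$, uniformly in $n,T,S$, and $\mathcal R\ge c\min\{1,\sqrt{S/T}\}$.

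We conditioned on all other shares and shocks, so the argument also applies with units and periods exchanged. This gives $\mathcal R\ge c\min\{1,\sqrt{S/n}\}$.

*Curvature.* With uniform signs, compare $f_{it}\equiv0$ with $f_{it}(x)=\Lambda\sin(\pi\sqrt Sx)/(\pi^2S)$. Both are nonrandom and have $|f_{it}''|\le\Lambda$. Since $\sqrt SX_{it}$ is an integer with the parity of $S$, both give $Y_{it}=0$. The estimands differ by $\Lambda/(\pi\sqrt S)$. Together with the previous two bounds, this gives $\mathcal R\ge c\min\{1,r\}$.

*One or two industries.* Let $D_{is}$ be signs with mean $\eta$, let $Z_{ts}$ be uniform signs, and let $A_i$ and $B_t$ be standard normal. The first model has $f_{it}(x)=(A_i+B_t)x$.

For $S=1$, the second model has slope $(A_i+\eta D_i)+B_t$ and $\mu_t=-\eta Z_t$. The outcomes agree because $D_iX_{it}=Z_t$.

For $S=2$, the second model has slope $(A_i+\eta D_{i1}D_{i2})+(B_t-\eta Z_{t1}Z_{t2})$. The outcomes agree because $(d_1d_2-z_1z_2)(d_1z_1+d_2z_2)=0$ for signs.

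The expected estimands differ by $\eta^2$ and $\eta^3$, respectively. After conditioning on the unit and time components of the slopes, Lemma A.2 with $\Delta\le2\eta$ gives overlap for small $\eta$. ∎

**Proof of Corollary 1.** By Theorem 1 and Markov's inequality, with probability at least $1-\alpha$ both $|\hat\delta-\bar\delta|$ and $|\hat\pi-\bar\pi|$ are at most $2Cr/\alpha$. Both claims follow from the identity $\hat\delta-\bar\tau\hat\pi=(\hat\delta-\bar\delta)-\bar\tau(\hat\pi-\bar\pi)$. The second also uses $\bar\tau=O_p(1)$, which holds because $\mathbb E|\bar\delta|\le M$. ∎

**Proof of Theorem 3.** In this proof constants may also depend on the design.

*(a)* It suffices to estimate the contribution of one cell $(d_0,z_0)$ to $\theta$. Let $\ell_0:=\ell(d_0,z_0)$. By (PT), the linear functional $(u,v)\mapsto\ell_0^\top(u(d_0)+v(z_0))$ vanishes whenever all the functionals $x(d,z)^\top(u(d)+v(z))$ do. It is therefore a linear combination of them, with coefficients $\gamma(d,z)$. Matching the coefficients of $u(d)$ and $v(z)$ gives
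$$
\sum_z\gamma(d,z)x(d,z)=\ell_0\mathbf 1\{d=d_0\},\qquad\sum_d\gamma(d,z)x(d,z)=\ell_0\mathbf 1\{z=z_0\}.\tag{A.2}
$$
For $w\in\mathbb R^n$ let $\|w\|^2:=\mathbb P_nw_i^2$, and define
$$
\Phi_t(w,z):=\mathbb P_nw_i\gamma(D_i,z)x(D_i,z)^\top\beta_{it},\qquad g_t(w):=\frac{\mathbf 1\{Z_t\ne z_0\}\,|\Phi_t(w,Z_t)|}{(1+\max|\gamma|)L_t}.
$$
The quantity $\Phi_t(w,Z_t)=\mathbb P_nw_i\gamma(D_i,Z_t)Y_{it}$ is observed, and $g_t\le\|\cdot\|$. Let $w^{(t)}$ follow step 2 of Algorithm 1 on the set $\{w:w_i=1\text{ whenever }D_i=d_0\}$, starting from the vector of ones. Our estimate of the cell's contribution is $T^{-1}\sum_t\mathbf 1\{Z_t=z_0\}\Phi_t(w^{(t)},z_0)$.

The first identity in (A.2) gives $\sum_z\Phi_t(w^{(t)},z)=\mathbb P_n\mathbf 1\{D_i=d_0\}\ell_0^\top\beta_{it}$. So the error in period $t$ is at most $\sum_{z\ne z_0}|\Phi_t(w^{(t)},z)|$. Each of these terms is $\mathcal F_t$-measurable, and hence
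$$
\mathbb E|\Phi_t(w^{(t)},z)|=\mathbb E\frac{\mathbf 1\{Z_t=z\}|\Phi_t(w^{(t)},z)|}{q_t(z)}\le C\,\|g_t(w^{(t)})\|_2\,\|L_t\|_4\,\|1/q_t(z)\|_4\le C\|g_t(w^{(t)})\|_2 .
$$

The weights $w_i^\star:=p_i(d_0)/p_i(D_i)$ are feasible and have bounded fourth moments. For $z\ne z_0$, the second identity in (A.2) gives $\mathbb E[w_i^\star\gamma(D_i,z)x(D_i,z)\mid\mathcal G_i]=0$. Thus $\Phi_t(w^\star,z)$ is an average of martingale differences, and $\mathbb E\,g_t(w^\star)^2\le C/n$. Lemma A.1 yields $T^{-1}\sum_t\mathbb E\,g_t(w^{(t)})^2\le C(1/n+1/T)$, which proves (a).

For (b) and (c) we again compare two models, $j=0,1$, with identical data, and rescale $\beta_{it}$ to satisfy the moment bound. By Jensen's inequality, it suffices to check overlap given larger $\sigma$-fields.

*(b)* Let $(u,v)$ violate (PT). The bilinear form
$$
Q(p,q):=\sum_{d,z}p(d)q(z)\,\ell(d,z)^\top(u(d)+v(z))
$$
is not identically zero. Every neighborhood of the uniform distribution in the simplex spans the ambient space. So there are distributions $p,q$ with all probabilities above $1/K$ and $Q(p,q)\ne0$. Draw $D_i\sim p$, $Z_t\sim q$ and $A_i,B_t\sim\mathcal N(0,I_k)$ independently, and let
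$$
\beta^j_{it}:=\big(A_i+j\eta\,u(D_i)\big)+\big(B_t+j\eta\,v(Z_t)\big).
$$
The outcomes agree, and the expected estimands differ by $\eta|Q(p,q)|$. Lemma A.2 gives overlap for small $\eta$.

*(c)* Choose a cell and a vector $e$ with $x(d_0,z_0)^\top e=0$ and $\ell(d_0,z_0)^\top e=1$. Let $D_i$ and $Z_t$ be uniform, and let $\varepsilon_{it}$ and $\nu_t$ be standard normal, all independent. Put
$$
H_t^j:=\nu_t+j\eta\mathbf 1\{Z_t=z_0\},\qquad\beta^j_{it}:=\Big(\varepsilon_{it}+\frac{\eta}{\sqrt T}\mathbf 1\{D_i=d_0\}H_t^j\Big)e .
$$
The outcomes agree, and the expected estimands differ by $\eta^2/(|\mathcal D||\mathcal Z|\sqrt T)$. Condition on $H^j$. Lemma A.2 applies to $Z_t$ with $\Delta\le\eta$, and to $D_i$ with $\Delta^2\le\eta^2T^{-1}\sum_t(H_t^j)^2$. Overlap follows for small $\eta$, as in the proof of Theorem 2. Exchanging units and periods gives the bound $cn^{-1/2}$. ∎

### A.2 Part II

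**Proof of Lemma A.3.** Assume that the right side is finite. For $a=12,\dots,16$ write $[\xi]_a:=\|\xi\|_{16/a}$. These norms decrease in $a$, from $L^{4/3}$ to $L^1$. Let $\kappa:=2K$.

*Step 1: extracting a slope.* Suppose $\xi=A+A'V_s$, where $A$ and $A'$ are measurable with respect to $(\mathcal A,V_{-s})$. We claim that
$$
[A']_{a+1}\le\kappa[\xi]_a\qquad(12\le a\le15).\tag{A.3}
$$
Condition on $(\mathcal A,V_{-s})$ and let $\sigma_s^2$ be the conditional variance of $V_s$. The conditional mean of $|V_s-y|$ is minimized at some $y\in[-1,1]$. For such $y$, $|V_s-y|\ge(V_s-y)^2/2$. Hence $\mathbb E[|\xi|\mid\mathcal A,V_{-s}]\ge|A'|\sigma_s^2/2$. Hölder's inequality, (3.1) and the conditional Jensen inequality give (A.3).

*Step 2: three coordinates.* Fix distinct indices $s,j,k$. Expand $m$ to first order in these three coordinates around zero, keeping the other coordinates at their realized values. For $l\in\{s,j,k\}$ this gives
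$$
\tilde m_l=A_l+B_{ls}V_s+B_{lj}V_j+B_{lk}V_k,
$$
with coefficients that depend only on $\mathcal A$ and the other coordinates. By Taylor's theorem, for $l,l'\in\{s,j,k\}$,
$$
|m_l(V)-\tilde m_l|\le5R_l,\qquad|\partial_{l'}m_l(V)-B_{ll'}|\le3R_l .\tag{A.4}
$$
Let $P_l:=V_s\tilde m_l-V_l\tilde m_s$ for $l\in\{j,k\}$, and let $e:=[P_j]_{12}+[P_k]_{12}$.

The variable $P_k$ is affine in $V_j$, with slope $V_sB_{kj}-V_kB_{sj}$. This slope is in turn affine in $V_k$, with slope $-B_{sj}$. Two applications of (A.3) give $[B_{sj}]_{14}\le\kappa^2e$.

Next, $P_j+B_{sj}V_j^2$ is affine in $V_j$, with slope $V_sB_{jj}-(\tilde m_s-B_{sj}V_j)$. A third application gives
$$
[\tilde m_s-B_{jj}V_s]_{15}\le\kappa(e+\kappa^2e)+\kappa^2e\le3\kappa^3e .
$$

Finally, $\tilde m_s-B_{jj}V_s$ is affine in $V_s$, with slope $B_{ss}-B_{jj}$. So $[B_{ss}-B_{jj}]_{16}\le3\kappa^4e$.

It follows that $\|\tilde m_s-B_{ll}V_s\|_1\le6\kappa^4e$ for both $l=j$ and $l=s$. Write $e_{sj}:=\|V_sm_j(V)-V_jm_s(V)\|_{4/3}$. By (A.4), for $l\in\{s,j\}$ and an absolute constant $C_1$,
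$$
\|m_s(V)-V_s\partial_lm_l(V)\|_1\le C_1K^4\big(e_{sj}+e_{sk}+\|R_s\|_{4/3}+\|R_j\|_{4/3}+\|R_k\|_{4/3}\big).\tag{A.5}
$$

*Step 3: averaging over triples.* We have
$$
V^\top m(V)-\frac{|V|^2}S\operatorname{div}m(V)=\frac1S\sum_{s,l}V_s\big(m_s(V)-V_s\partial_lm_l(V)\big).
$$
Apply (A.5) to each term and average over the free indices. The $L^1$ norm of the display is then at most $C_1K^4S(2\bar e+3\bar R)$. Here $\bar e$ is the average of $e_{sj}$ over $s\ne j$, and $\bar R$ is the average of $\|R_s\|_{4/3}$.

For any random variables $\xi_1,\dots,\xi_N$, two applications of Jensen's inequality give
$$
\frac1N\sum_l\|\xi_l\|_{4/3}\le\Big\|\Big(\frac1N\sum_l\xi_l^2\Big)^{1/2}\Big\|_{4/3}.
$$
Thus $\bar R\le\|R\|_{4/3}/\sqrt S$. Lagrange's identity gives
$$
\sum_{s\ne j}\big(V_sm_j(V)-V_jm_s(V)\big)^2=2|V|^2|\Pi_Vm(V)|^2\le2S|\Pi_Vm(V)|^2 .
$$
There are $S(S-1)$ terms and $S\ge3$, so $\bar e\le\sqrt{3/S}\,\|\Pi_Vm(V)\|_{4/3}$. The lemma follows. ∎

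### A.3 Part III

We obtain the oracle shares by applying Lemma A.3 to the shares and then using duality.

**Proof of Lemma A.4.** Fix $i$. Consider the linear space of bounded $\mathcal G_i$-measurable vectors $a,y_1,\dots,y_T\in\mathbb R^S$ with $y_t^\top Z_t=0$ for all $t$. Let $\|y\|^2:=T^{-1}\sum_t\mathbb E|y_t|^2$, and define
$$
m_{a,y}(d):=a+\frac1T\sum_ty_t\,f_{it}(d^\top Z_t/\sqrt S).
$$
This map is $\mathcal G_i$-measurable, and $m_{a,y}(D_i)\in L^4$. Its divergence is zero because $y_t^\top Z_t=0$. The second derivatives of its component $s$ are bounded by $R_s:=(\Lambda/S)\,T^{-1}\sum_t|y_{ts}|$, and $\|R\|_{4/3}\le(\Lambda/S)\|y\|$. Since $|h|\le1$, Lemma A.3 with $V=D_i$ gives
$$
\big|\mathbb E[h(D_i)D_i^\top m_{a,y}(D_i)]\big|\le C\sqrt S\,\|\Pi_{D_i}m_{a,y}(D_i)\|_{4/3}+\frac{C\Lambda}{\sqrt S}\|y\| .\tag{A.6}
$$

By (A.6), the expectation on the left is a well-defined linear functional of the pair $(\Pi_{D_i}m_{a,y}(D_i),\,y)$. The Hahn–Banach theorem extends it to a linear functional $F(\xi,y)$, defined for all $(\mathcal G_i,D_i)$-measurable vectors $\xi\in L^{4/3}$, such that
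$$
|F(\xi,y)|\le C\sqrt S\,\|\xi\|_{4/3}+\frac{C\Lambda}{\sqrt S}\|y\| .
$$
The dual of $L^{4/3}$ is $L^4$. Hence $F(\xi,0)=\mathbb E[\psi^\top\xi]$ for a $(\mathcal G_i,D_i)$-measurable vector $\psi$ with $\|\psi\|_4\le C\sqrt S$. Define
$$
\Omega_i^\star:=h(D_i)D_i-\Pi_{D_i}\psi .
$$
Then $\Omega_i^{\star\top}D_i=h(D_i)|D_i|^2$ and $\|\Omega_i^\star\|_4\le C\sqrt S$. For all admissible $(a,y)$,
$$
\big|\mathbb E[\Omega_i^{\star\top}m_{a,y}(D_i)]\big|=|F(0,y)|\le\frac{C\Lambda}{\sqrt S}\|y\| .\tag{A.7}
$$

Taking $y=0$ in (A.7) gives $\mathbb E[\Omega_i^\star\mid\mathcal G_i]=0$. Now take $a=0$ and $y_t=\zeta_{it}\mathbf 1\{|\zeta_{it}|\le N\}$, which is admissible. The left side of (A.7) then equals $\|y\|^2$, so $\|y\|\le C\Lambda/\sqrt S$. Letting $N\to\infty$ proves the last claim. ∎
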